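\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\Score}{\mathrm{Score}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mechs}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the PTAS for Information Disclosure\\ in Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of one item chooses both what the buyers learn about their values and
the auction in which they bid. The main theorem of \citet{CLW} states that
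maximizing her revenue admits a polynomial-time approximation scheme (PTAS).
We give a short proof whose only outside ingredient is Myerson's theory of
optimal auctions. It is nearly optimal to tell each buyer one of $O(\eps^{-2})$
levels and sell to the highest level, and a nearly optimal auction of this form
is found by one longest-path computation. The proof also closes a gap. The
original argument relies on the optimality of deterministic signals, which we
show can fail with two buyers who have two values each.
\end{abstract}

\section{Introduction}

In the auction model of \citet{Myerson}, buyers arrive knowing what the item is
worth to them. Often, however, the seller controls this knowledge, for instance
by deciding how long a trial lasts or what an inspection may cover.
\citet{BP} model such a seller as choosing a private experiment for each buyer,
together with an auction to be run afterwards. More informative experiments help
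her find the buyer with the highest value, but they also leave the buyers more
information rent.

\citet{CLW} initiated the computational study of this joint design problem, and
their main theorem is a PTAS. Their argument has several layers. It first
reduces to deterministic signals that induce regular distributions, and it
normalizes the instance using a constant-factor approximation. One dynamic
program then lists the rounded virtual value distributions available to each
buyer, and a second combines the buyers. Both carry an extra term for very large
virtual values. This paper addresses the following question:
\begin{equation*}
\emph{How much of this machinery does a PTAS need?}\tag{*}
\end{equation*}

\subsection{Our Results and Techniques}

We prove the theorem in full (Theorem~\ref{thm:ptas}). For $n$ buyers with at
most $m$ values each, and any limit $k\ge2$ on the number of signals per buyer,
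our algorithm obtains a $1-\eps$ fraction of the optimal revenue in time
$(n/\eps)^{O(1/\eps^2)}\poly(m)$. The same holds when there is no limit on the
signals (Corollary~\ref{cor:unrestricted}).

The idea is to simplify the auction before searching for it. An auction that
sorts virtual values into $O(\eps^{-2})$ levels loses little revenue. Once the
allocation depends only on levels, the seller may as well tell each buyer
nothing but his level. A signal structure is then described by a constant number
of cutoffs, so after rounding we can simply enumerate each buyer's options.
Moreover, \emph{every} choice of cutoffs gives a truthful auction with an
explicit revenue formula. The buyers interact in this formula only through
prefix and suffix products, so maximizing it is, up to rounding, a longest-path
problem.

In particular, the algorithm never computes a virtual value. We need no
derandomization of signals, no regularity, no dynamic program for individual
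buyers, no compensation terms, and no constant-factor approximation.

Dropping the derandomization turns out to be necessary. Lemma~3.2 of
\citet{CLW} asserts that some optimal mechanism uses deterministic signals, and
their algorithm searches only among such mechanisms.\footnote{All references to
\citet{CLW} are to the arXiv version of March 2024.} In the example of
Section~\ref{sec:example}, these earn at most $102/103$ of the optimum. Their
theorem is therefore true as stated, but it requires an algorithm that can
output randomized signals.

\subsection{Related Work}

The closest work is \citet{CLW}, and we know of no other proof of their theorem.
\citet{BP} show that optimal signal structures are monotone partitions; see also
\citet{BHM}. Our Lemma~\ref{lem:intervals} is a version of their result and is
not new. We include a short proof that allows atoms and respects the limit of
$k$ signals. For the related problem of screening a single buyer with bounded
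values, \citet{BPS} give an additive FPTAS by dynamic programming over a grid of
quantiles, randomizing at atoms as we do. Our setting adds competition between
buyers and asks for a multiplicative guarantee.

Level auctions, and their analysis by bucketing virtual values, are due to
\citet{MR}, who use them for learning auctions from samples. The priority games
of \citet{BNS} are an earlier relative. The number of levels in \citet{MR}
depends on the range of the values. We remove this dependence with the Markov
inequality argument that \citet[Lemma~B.1]{CLW} apply to large virtual values.

Finally, rounding distributions to a constant number of coordinates is a
standard way to optimize an expected maximum \citep{Chen,SS}, and our
longest-path computation is a relative of the second dynamic program of
\citet{CLW}. What we add is the use of the levels themselves as signals, together
with a way of rounding the cutoffs that makes the other steps unnecessary.

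\section{Preliminaries}

There is one item and there are $n$ risk-neutral buyers with quasi-linear
utilities. Their values $v_i\ge0$ are independent. Each has a known distribution
on at most $m$ points, given by rational numbers, and has mean $\mu_i$.

\paragraph{Signal Structures}
A signal structure for buyer $i$ maps each value to a distribution over signals.
Signals are drawn independently across buyers. Buyer $i$ privately observes his
signal $s_i$ and nothing else, so he acts on the \emph{posterior mean}
$w_i(s_i)=\E[v_i\mid s_i]$. We discard signals of probability zero from finite
signal structures.

Write $v_i=\nu_i(u_i)$, where the \emph{quantile} $u_i$ is uniform on $(0,1]$
and $\nu_i$ is a non-increasing step function. For $0\le a<b\le1$, let
\[
W_i(b)=\int_0^b\nu_i(u)\,du
\qquad\text{and}\qquad
A_i(a,b)=\frac{W_i(b)-W_i(a)}{b-a}.
\]
The average $A_i(a,b)$ is non-increasing in each argument.

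\begin{definition}[Interval Signal Structures]
An \emph{interval signal structure} divides $(0,1]$ into finitely many intervals
$(a,b]$ and tells the buyer which one contains $u_i$.
\end{definition}

The signal $(a,b]$ has posterior mean $A_i(a,b)$. To generate it from $v_i$,
draw $u_i$ uniformly from $\nu_i^{-1}(v_i)$. The signal is thus randomized when
an endpoint falls inside a step of $\nu_i$.

\paragraph{Mechanisms}
A mechanism $M$ consists of a signal structure for each buyer, and allocation
and payment rules that depend on the reported signals. Let $x_i(s)$ and $p_i(s)$
be buyer $i$'s winning probability and expected payment when he reports $s$ and
the others are truthful. The mechanism is Bayesian incentive compatible and
interim individually rational (BIC-IIR) if, for all $i$, $s$ and $s'$,
\[
w_i(s)x_i(s)-p_i(s)\ \ge\ \max\{0,\ w_i(s)x_i(s')-p_i(s')\}.
\]
Its expected revenue is $\Rev(M)$. We use the following textbook facts about
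auctions with fixed signals; see \citet{Elkind} for the case of finite supports.

\begin{lemma}[\citealp{Myerson}]\label{lem:myerson}
Fix a finite signal structure for each buyer.
\begin{enumerate}
\item[(a)] In a BIC-IIR mechanism, buyer $i$'s signals can be numbered
$1,\dots,r$ so that their posterior means $w_j$ and winning probabilities $x_j$
are both non-decreasing in $j$. With $Q_j=\Pr[s_i\ge j]$ and $x_0=0$, his
expected payment is at most
\begin{equation}\label{eq:pay}
\Pay_i=\sum_{j=1}^r(x_j-x_{j-1})\,Q_j\,w_j .
\end{equation}
Conversely, whenever both sequences are non-decreasing, charging
$\sum_{h\le j}(x_h-x_{h-1})w_h$ for report $j$ satisfies his BIC-IIR constraints
and collects exactly $\Pay_i$.
\item[(b)] Each buyer has an \emph{ironed virtual value} $\phi_i$, a
non-decreasing function of his posterior mean, with two properties. Every
BIC-IIR mechanism has revenue at most $\E[\max\{0,\phi_1,\dots,\phi_n\}]$. If
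buyer $i$'s winning probability is a non-decreasing function of $\phi_i$, then
$\Pay_i=\E[\phi_i\,\one\{i\text{ wins}\}]$.
\end{enumerate}
\end{lemma}

\paragraph{Optimal $k$-Signal Problem}
Let $\mechs_k$ be the set of BIC-IIR mechanisms with at most $k$ signals per
buyer, and let $\OPT_k=\sup_{M\in\mechs_k}\Rev(M)$. The \textsc{Optimal
$k$-Signal} problem is to maximize revenue over $\mechs_k$. The \textsc{Optimal
Signal} problem places no limit on the signal spaces. The seller can always
reveal nothing and sell to buyer $i$ at price $\mu_i$, so
\begin{equation}\label{eq:scale}
\textstyle\sum_i\mu_i\le n\,\OPT_k .
\end{equation}

\subsection{Illustrative Example}\label{sec:example}

This example explains why we allow randomized signals. It is not used in the
proof. Buyer~1 has value $4$ or $8$ with equal probability. Buyer~2 has value
$7$ with probability $4/5$, and value $0$ otherwise.

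A deterministic signal tells a buyer either everything or nothing. Buyer~1's
virtual value is $0$ or $8$ if he is informed, and $6$ if he is not. Buyer~2's is
negative or $7$ if he is informed, and $28/5$ if he is not. By
Lemma~\ref{lem:myerson}(b), the revenue is at most
$\frac12\cdot8+\frac12\cdot\frac{28}5=\frac{102}{15}$ when buyer~1 is informed,
and at most $\frac45\cdot7+\frac15\cdot6=\frac{102}{15}$ when he is not.

Now inform buyer~2 fully. Send buyer~1 the signal $h$ with probability $2/3$
when his value is $8$, and the signal $l$ in all other cases. Then $h$ has
probability $1/3$ and mean $8$, while $l$ has mean $5$. Give the item to buyer~2
if his value is $7$ and buyer~1 reports $l$, and give it to buyer~1 otherwise.
By Lemma~\ref{lem:myerson}(a), the seller can collect
\[
\Big(\frac15\cdot1\cdot5+\frac45\cdot\frac13\cdot8\Big)
+\frac23\cdot\frac45\cdot7=\frac{103}{15}.
\]
Hence deterministic signals are strictly suboptimal for every
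$k\ge2$.\footnote{The proof of Lemma~3.2 in \citet{CLW} has a sign error. In
their notation, $\Delta'_{(1)}+\Delta''_{(1)}$ is a non-negative multiple of
$\eps(v_a-w_a)\big(\frac1{q_a+\eps}-\frac1{q_a-\eps}\big)$. This quantity is
non-positive, whereas the proof takes it to be non-negative.}

\section{PTAS}

\begin{theorem}[PTAS]\label{thm:ptas}
Given $k\ge2$ and $\eps\in(0,\frac12]$, one can compute a mechanism in
$\mechs_k$ with revenue at least $(1-\eps)\OPT_k$ using
$(n/\eps)^{O(1/\eps^2)}\poly(m)$ arithmetic operations on numbers of polynomial
length.
\end{theorem}

\begin{corollary}\label{cor:unrestricted}
The same guarantee and running time hold for the \textsc{Optimal Signal}
problem.
\end{corollary}

This section contains the whole proof of the theorem. The corollary follows by a
routine limiting argument, given in Appendix~\ref{app}. After rescaling $\eps$,
it suffices to obtain revenue $(1-6\eps)\OPT_k$ when $1/\eps$ is an integer. Set
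\[
L=\frac1{\eps^2},\qquad \delta=\frac{\eps}{2Ln^2},\qquad
D=\{0,\delta,2\delta,\dots,1\}.
\]
We lose $2\eps$ in each of three steps: passing to level auctions, rounding
their cutoffs, and optimizing over the rounded cutoffs.

\subsection{Level Auctions}

\begin{definition}[Level Auctions]
A \emph{level auction} $q=(q_1,\dots,q_n)$ is given by cutoffs
$1=q_{i0}\ge q_{i1}\ge\dots\ge q_{iL}\ge q_{i,L+1}=0$ for each buyer $i$. The
buyer is told only his \emph{level}, the index $\ell\in\{0,\dots,L\}$ with
$u_i\in(q_{i,\ell+1},q_{i\ell}]$. His signals are the levels whose intervals are
non-empty. The highest positive reported level wins, with ties going to the
buyer of smaller index, and there is no sale if all levels are $0$. The winner
pays the posterior mean of the lowest signal with which he would have won.
\end{definition}

Given the other reports, buyer $i$ wins exactly when his report reaches some
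threshold $\tau\in\{1,\dots,L+1\}$. If he has such a signal, he faces a posted
price, namely the posterior mean of the lowest one. Posterior means are
non-decreasing in the level, so every level auction is BIC-IIR.

Given $\tau=\ell\le L$, his expected payment is
$R_{i\ell}=q_{i\ell}\,A_i(a,q_{i\ell})$, where $a$ is his largest cutoff
strictly below $q_{i\ell}$. If $q_{i\ell}=0$, it is $R_{i\ell}=0$. Writing
$X_{i\ell}=\Pr[\tau\le\ell]$, so that $X_{i0}=0$, we obtain
\begin{equation}\label{eq:rev}
\Rev(q)=\sum_{i=1}^n\sum_{\ell=1}^L(X_{i\ell}-X_{i,\ell-1})\,R_{i\ell},
\qquad
X_{i\ell}=\prod_{j<i}(1-q_{j\ell})\prod_{j>i}(1-q_{j,\ell+1})\quad(\ell\ge1).
\end{equation}
Since $A_i(a,b)\le A_i(0,b)$, we have
$0\le R_{i\ell}\le W_i(q_{i\ell})\le\mu_i$. Consequently, moving each
$X_{i\ell}$ by at most $n\delta$ changes the sum in \eqref{eq:rev} by at most
\begin{equation}\label{eq:stable}
\textstyle 2n\delta L\sum_i\mu_i\ \le\ \eps\,\OPT_k,
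\end{equation}
where we used \eqref{eq:scale}. The next two lemmas show that level auctions are
nearly optimal.

\begin{lemma}\label{lem:intervals}
For every $M\in\mechs_k$, some mechanism in $\mechs_k$ with interval signal
structures has revenue at least $\Rev(M)$.
\end{lemma}

\begin{proof}
We treat one buyer $i$ at a time. Number his signals as in
Lemma~\ref{lem:myerson}(a), let $\pi_j=\Pr[s_i=j]$, and put
$c_j=(x_j-x_{j-1})Q_j/\pi_j$, so that $\Pay_i=\sum_j c_j\pi_jw_j$. Suppose we
keep the allocation rule and switch him to a signal structure with the same
probabilities $\pi_j$ and with non-decreasing means. The other buyers are
unaffected, the $c_j$ do not change, and by Lemma~\ref{lem:myerson}(a) we can
collect the new value of $\sum_jc_j\pi_jw_j$. We make two kinds of switch.

If $c_j>c_{j+1}$ for some $j$, then whenever the signal lies in $\{j,j+1\}$,
redraw it from this pair with odds $\pi_j:\pi_{j+1}$. Both means become their
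weighted average $\bar w$, and the sum changes by
$(c_j-c_{j+1})\pi_j(\bar w-w_j)\ge0$. The two signals now carry the same
information, so we may merge them and let the seller do the redrawing after the
report. This preserves BIC-IIR and revenue, and it removes one signal. Recompute
the $c_j$ and repeat until $c_1\le\dots\le c_r$.

At that point, write
\[
\sum_jc_j\pi_jw_j=c_1\mu_i+\sum_{j\ge2}(c_j-c_{j-1})\,\E[v_i\one\{s_i\ge j\}].
\]
Among events of probability $Q_j$, the event $\{u_i\le Q_j\}$ carries the most
expected value. So the sum does not decrease when we switch to the interval
structure in which $s_i\ge j$ exactly when $u_i\le Q_j$.
\end{proof}

\begin{lemma}\label{lem:levels}
For every $M\in\mechs_k$ with interval signal structures, some level auction
$q\in\mechs_k$ has $\Rev(q)\ge(1-2\eps)\Rev(M)$.
\end{lemma}

\begin{proof}
Let $\phi_i$ be the ironed virtual values for the signals of $M$. Put
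$Z=\max\{0,\phi_1,\dots,\phi_n\}$ and $\rho=\E[Z]\ge\Rev(M)$. We may assume
$\rho>0$. Assign buyer $i$ the level
\[
\ell_i=\min\big\{L,\ \lfloor\max\{\phi_i,0\}/(\eps\rho)\rfloor\big\}.
\]
This is a non-increasing function of $u_i$ with at most $k$ values, so it defines
a level auction $q\in\mechs_k$ with $q_{i\ell}=\Pr[\ell_i\ge\ell]$. Let $Y$ equal
$\phi_i$ when $i$ wins this auction, and $0$ when there is no sale.

We first show that $\Rev(q)\ge\E[Y]$. Apply the allocation rule of $q$ to the
finer signals of $M$. Buyer $i$ wins with probability $X_{i\ell_i}$, a
non-decreasing function of $\phi_i$, so $\E[Y]=\sum_i\Pay_i$ by
Lemma~\ref{lem:myerson}(b). Splitting each increment in \eqref{eq:pay} into
steps of one level gives
\[
\Pay_i=\sum_{\ell\ge1:\ q_{i\ell}>0}(X_{i\ell}-X_{i,\ell-1})\,
q_{i\ell}\,\underline w_{i\ell},
\]
where $\underline w_{i\ell}$ is the least posterior mean among his signals in
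$M$ of level at least $\ell$. The price he faces in $q$ at threshold $\ell$ is an
average of some of these means. Hence
$R_{i\ell}\ge q_{i\ell}\,\underline w_{i\ell}$, and the claim follows from
\eqref{eq:rev}.

It remains to bound $\E[Y]$. Let $H$ be the event that some buyer has level $L$,
that is, $Z\ge\rho/\eps$. Markov's inequality gives $\Pr[H]\le\eps$. Outside $H$
we have $Y\ge Z-\eps\rho$. A buyer who is alone at level $L$ wins, so by
independence
\[
\E[Y\one_H]\ \ge\ \sum_i\E[\phi_i\one\{\ell_i=L\}]\,
\Pr[\ell_j<L\text{ for all }j\ne i]\ \ge\ (1-\eps)\,\E[Z\one_H].
\]
Adding the two cases yields $\E[Y]\ge(1-2\eps)\rho$.
\end{proof}

\subsection{Discretization}

We round cutoffs to a grid that is fine in both probability and expected value.
Let $\Gamma_i$ consist of the points $t$ and $\min\{b:W_i(b)=t\mu_i\}$ for all
$t\in D$. If $b\in[0,1]$ is rounded down to the nearest $b'\in\Gamma_i$, then
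\begin{equation}\label{eq:grid}
b-b'\le\delta\qquad\text{and}\qquad W_i(b)-W_i(b')\le\delta\mu_i .
\end{equation}
Let $C_i$ be the set of cutoff vectors for buyer $i$ that have entries in
$\Gamma_i$ and at most $k$ non-empty levels. Then $|C_i|\le(2|D|)^L$. Let
$C=C_1\times\dots\times C_n$.

\begin{lemma}\label{lem:grid}
For every level auction $q\in\mechs_k$, some $q'\in C$ has
$\Rev(q')\ge\Rev(q)-2\eps\,\OPT_k$.
\end{lemma}

\begin{proof}
Round every cutoff down to its grid, and use primes for the resulting
quantities. Empty levels stay empty, so $q'\in C$.

We claim that $R_{i\ell}\le R'_{i\ell}+\delta\mu_i$. Let $b=q_{i\ell}$ and
$b'=q'_{i\ell}$. If $b'=0$, then $R_{i\ell}\le W_i(b)\le\delta\mu_i$. Otherwise,
let $a$ be the buyer's largest old cutoff strictly below $b$, and let $c$ be his
largest new cutoff strictly below $b'$. An old cutoff that rounds to $c$ lies in
$[c,b')$, so $c\le a$. By \eqref{eq:grid} and the monotonicity of $A_i$,
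\begin{align*}
R_{i\ell}=b\,A_i(a,b)\le b\,A_i(c,b)&=W_i(b)-W_i(c)+c\,A_i(c,b)\\
&\le\delta\mu_i+W_i(b')-W_i(c)+c\,A_i(c,b')=\delta\mu_i+R'_{i\ell}.
\end{align*}

For each $i$, the coefficients $X_{i\ell}-X_{i,\ell-1}$ are non-negative and sum
to at most $1$. Replacing $R$ by $R'$ in \eqref{eq:rev} therefore loses at most
$\delta\sum_i\mu_i\le\eps\,\OPT_k$. Each factor of $X_{i\ell}$ lies in $[0,1]$
and moves by at most $\delta$, so $|X'_{i\ell}-X_{i\ell}|\le n\delta$. By
\eqref{eq:stable}, replacing $X$ by $X'$ loses at most another $\eps\,\OPT_k$.
\end{proof}

\subsection{Dynamic Programming Algorithm}

\begin{lemma}\label{lem:path}
Within the time bound of Theorem~\ref{thm:ptas}, one can find $\hat q\in C$ with
$\Rev(\hat q)\ge\max_{q\in C}\Rev(q)-2\eps\,\OPT_k$.
\end{lemma}

\begin{proof}
We evaluate the prefix and suffix products in \eqref{eq:rev} with precision
$\delta$. Let $\lfloor\cdot\rfloor_D$ denote rounding down to $D$. For $q\in C$,
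define vectors $\alpha_0,\dots,\alpha_n$ and $\beta_0,\dots,\beta_n$ in $D^L$ by
$\alpha_0=\beta_n=\vec1$ and
\begin{equation}\label{eq:rec}
\alpha_{i\ell}=\big\lfloor\alpha_{i-1,\ell}\,(1-q_{i\ell})\big\rfloor_D,
\qquad
\beta_{i-1,\ell}=\big\lfloor\beta_{i\ell}\,(1-q_{i,\ell+1})\big\rfloor_D
\qquad(1\le\ell\le L).
\end{equation}
Each rounding adds at most $\delta$ to the error, so
$\tilde X_{i\ell}=\alpha_{i-1,\ell}\,\beta_{i\ell}$ is within $n\delta$ of
$X_{i\ell}$. With $\tilde X_{i0}=0$, put
\[
g_i=\sum_{\ell=1}^L(\tilde X_{i\ell}-\tilde X_{i,\ell-1})\,R_{i\ell}
\qquad\text{and}\qquad \Score(q)=\sum_{i=1}^n g_i .
\]
By \eqref{eq:stable}, $|\Score(q)-\Rev(q)|\le\eps\,\OPT_k$ for every $q\in C$.
It therefore suffices to maximize the score exactly.

Note that $g_i$ depends only on $q_i$, $\alpha_{i-1}$ and $\beta_i$. Form a
layered graph on the vertex set $\{0,\dots,n\}\times D^L\times D^L$. For each
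$q_i\in C_i$, add an edge with label $q_i$ and length $g_i$ from
$(i-1,\alpha_{i-1},\beta_{i-1})$ to $(i,\alpha_i,\beta_i)$ whenever
\eqref{eq:rec} holds. Consider the paths that start at a vertex
$(0,\vec1,\cdot)$ and end at a vertex $(n,\cdot,\vec1)$. The labels of such a
path form an element of $C$. Conversely, each $q\in C$ labels exactly one such
path, because \eqref{eq:rec} determines the $\alpha_i$ forwards and the
$\beta_i$ backwards. The length of this path is $\Score(q)$. We output the labels
$\hat q$ of a longest one.

The graph is acyclic, so this takes time linear in its size. An edge is
determined by $(i,q_i,\alpha_{i-1},\beta_i)$, so there are
$O(n\,2^L|D|^{3L})=(n/\eps)^{O(1/\eps^2)}$ vertices and edges. Each $W_i$ is
piecewise linear with at most $m$ pieces. Hence every grid point and edge length
is a rational number of polynomial length, computable in $\poly(m,L)$ operations.
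\end{proof}

\subsection{Proof of Revenue Loss}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
The algorithm lists the sets $C_i$ and returns the level auction $\hat q$ of
Lemma~\ref{lem:path}, which lies in $\mechs_k$. For any $M\in\mechs_k$,
Lemmas~\ref{lem:intervals} and~\ref{lem:levels} give a level auction
$q\in\mechs_k$ with $\Rev(q)\ge(1-2\eps)\Rev(M)$. Lemmas~\ref{lem:grid}
and~\ref{lem:path} then give
\[
\Rev(\hat q)\ \ge\ \Rev(q)-4\eps\,\OPT_k\ \ge\ (1-2\eps)\Rev(M)-4\eps\,\OPT_k .
\]
Taking the supremum over $M$ yields $\Rev(\hat q)\ge(1-6\eps)\OPT_k$.
\end{proof}

\section{Conclusions and Discussions}

Using the levels of an auction as the buyers' signals reduces the joint design
problem to a longest-path computation. It also shows that $O(\eps^{-2})$ signals
per buyer suffice for a $1-\eps$ fraction of the optimal revenue, whatever the
priors and the number of buyers.

The same algorithm serves a seller who must use deterministic monotone
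partitions, the class searched by \citet{CLW}. Replace $\Gamma_i$ by the at most
$m+1$ endpoints of the steps of $\nu_i$. Since Lemma~\ref{lem:levels} only merges
signals, and \eqref{eq:scale} holds for this class too, Lemmas~\ref{lem:levels}
and~\ref{lem:path} alone give a PTAS for the class in time
$(nm/\eps)^{O(1/\eps^2)}$. Our running time remains exponential in $1/\eps$, and
we do not settle the question of \citet{CLW} whether an FPTAS exists.

\appendix
\section{Missing Proof for Unrestricted Signals}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:unrestricted}]
A level auction has at most $L+1$ signals per buyer, so
Lemmas~\ref{lem:intervals} and~\ref{lem:levels} give
$\OPT_{L+1}\ge(1-2\eps)\sup_k\OPT_k$. We apply Theorem~\ref{thm:ptas} with
$k=L+1$ and rescale $\eps$. It remains to check that a BIC-IIR mechanism $M$ with
infinite signal spaces earns at most $\sup_k\OPT_k$.

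Fix $\eta>0$. Group each buyer's signals into finitely many classes according to
$\lfloor w_i(s)/\eta\rfloor$, ignoring classes of probability zero, and reveal
only the class. When a class is reported, draw a signal from its conditional
distribution and apply the allocation rule of $M$.

Number buyer $i$'s classes in increasing order. Let $w_j$, $x_j$ and $p_j$ be the
averages of $w_i(s)$, $x_i(s)$ and $p_i(s)$ over class $j$, and let $o_j$ be the
oscillation of $x_i(s)$ on that class. By BIC, $w_i(s)<w_i(s')$ implies
$x_i(s)\le x_i(s')$. So the $w_j$ and $x_j$ are non-decreasing, and
$\sum_jo_j\le1$. Average the BIC constraint over independent signals $s$ from
class $j$ and $s'$ from class $j-1$; for $j=1$, use IIR and $x_0=p_0=0$. The
covariance of $w_i(s)$ and $x_i(s)$ on class $j$ is at most $\eta o_j$, so
\[
p_j-p_{j-1}\ \le\ w_j(x_j-x_{j-1})+\eta o_j .
\]
Multiplying by $Q_j$ and summing shows that buyer $i$'s expected payment in $M$
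is at most $\Pay_i+\eta$, where $\Pay_i$ is computed for the classes. By
Lemma~\ref{lem:myerson}(a), some BIC-IIR mechanism with finitely many signals
earns at least $\Rev(M)-n\eta$. Now let $\eta\to0$.
\end{proof}

\end{document}
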